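# Behavioural Metrics: A Dichotomy for Trace Distances and the Completeness of Finite Witnesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trace-like behavioural distances are obtained by determinizing a coalgebra along a monad and taking a fixpoint of a Kantorovich lifting. They can be computed for the powerset monad, and they cannot even be approximated for the distribution monad. We locate the dividing line for all monads generated by finitely many rational, piecewise linear, non-expansive operations on the unit interval. It depends on one condition: whether the operations can express a weighted average on a small interval, possibly spread over several levels. If they cannot, rounding errors do not accumulate, every strict upper bound has a finite witness, every system is close to a finite deterministic one, and distances can be approximated to any fixed precision in polynomial space. If they can, all these properties fail, and it is undecidable whether a distance is zero or exceeds a fixed constant. We apply the dichotomy to coins with costs and to imprecise coins.

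## 1 Introduction

A behavioural metric replaces the question whether two states behave alike by the question how far apart they are. For linear-time semantics there is a uniform coalgebraic recipe. The implicit branching of a system is described by a monad $T$, the system is determinized to the state space $TX$ [14], and the distance is a fixpoint of a Kantorovich lifting [3]. Since $TX$ is often infinite, D'Angelo, Gurke, Kirss, König, Najafi, Różowski and Wild [7] developed up-to techniques for this setting. They obtain finite witnesses for upper bounds in examples over the powerset and distribution monads, and they propose automatic witness generation as future work.

Any such method faces a prior question: for which monads do finite witnesses always exist, and for which can the distance be computed at all? Answers are known in individual cases. Nondeterministic automata have finite determinizations. Discounting gives approximation algorithms because long words hardly matter [4, 11]. For probabilistic automata, approximation is impossible by the theorem of Condon and Lipton [5]. These results do not say what happens when choice, costs, rewards, partial discounting and nonlinear averaging are combined.

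We answer the question for every monad generated by finitely many rational, piecewise linear, non-expansive operations on $[0,1]$. The answer is a dichotomy (Theorem 6), governed by the existence of what we call a *mean*. Without a mean, one finite precision suffices for a given error, however large the system and however long the word. With a mean, no effectively checkable notion of witness is complete, whichever up-to technique is used.

We first show that if rounding errors accumulate, the largest errors propagate through an exact finite averaging structure. This is the positive half. For the negative half we analyse means of minimal dimension and use them to simulate counter machines. A mean may be nonlinear and may average only when its arguments are in the right order, so it need not provide probabilistic choice. We end with a case study.

## 2 Preliminaries

We work in the quantale $[0,1]$ with truncated addition $\oplus$ and subtraction $\ominus$, and use the usual order of the reals. Vectors are ordered pointwise. We write $\mathbf 1$ for the all-ones vector and $\mathbf 1_S$ for the indicator vector of $S$.

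An *operation* is a map $f\colon[0,1]^k\to[0,1]$ that is piecewise linear, with finitely many rational pieces on rational polyhedra, and non-expansive:
$$f(y)\ominus f(x)\le\max_i\,(y_i\ominus x_i).$$
We extend $f$ to $\mathbb R^k$ by clipping its arguments to $[0,1]$. Then $f$ is monotone and
$$f(x+s\mathbf 1)\le f(x)+s\qquad(s\ge0).\tag{1}$$
The space $\mathbb R^k$ is covered by finitely many closed full-dimensional polyhedra, on each of which $f$ agrees with a *piece* $a\cdot x+b$, where $a\ge0$ and $\sum a_i\le1$. A piece is a *shift* if $a$ is a unit vector, *discounting* if $\sum a_i<1$, and *averaging* otherwise.

A *signature* $\Sigma$ is a finite set of operations, and $T$ is the monad of $\Sigma$-terms. Imposing valid equations changes none of the quantities below, so this covers every monad generated by such operations. A *polynomial* is a term that may also contain rational constants from $[0,1]$. The *dual* signature consists of the operations $x\mapsto1-f(\mathbf 1-x)$.

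A *$\Sigma$-automaton* is a coalgebra $X\to[0,1]\times(TX)^A$ with finite $X$ and $A$ and a rational output vector $o$. Each letter $a$ induces a map $c_a\colon[0,1]^X\to[0,1]^X$. Traces and distances are given by
$$\mathrm{tr}(\epsilon)=o,\qquad \mathrm{tr}(aw)=c_a(\mathrm{tr}(w)),\qquad d(x,y)=\sup_{w\in A^*}\big(\mathrm{tr}_y(w)\ominus\mathrm{tr}_x(w)\big).$$
This is the distance of [7] for the machine functor. Indeed, on hemimetrics over $TX$ the behaviour function is
$$\mathrm{beh}(e)(s,t)=\max\{t(o)\ominus s(o),\ \max_a e(s_a,t_a)\},$$
where $s_a$ is the $a$-successor of $s$ in the determinization, and iteration from $0$ gives the supremum above.

We view states as registers and letters as simultaneous assignments. From now on words are written in the order in which these assignments are performed. Reversal affects neither distances nor recognizability by finite automata. Assignments may use polynomials, since constants can be kept in registers.

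We will use the following elementary fact several times.

**Lemma 1.** *Let $I$ be a nondegenerate interval and let $P\colon I^k\to\mathbb R$ be monotone. Suppose that for every $S\subseteq\{1,\dots,k\}$ there is $\lambda_S\in\{0,1\}$ with*
$$P(s\mathbf 1+(t-s)\mathbf 1_S)=s+\lambda_S(t-s)\quad\text{for all }s\le t\text{ in }I.$$
*Then $P$ is the lattice polynomial $\max_{S\in\mathcal S}\min_{i\in S}z_i$, where $\mathcal S$ consists of the minimal sets with $\lambda_S=1$.*

*Proof.* Let $r$ be the value of this lattice polynomial at $z$. Put $S=\{i:z_i\ge r\}$, $S'=\{i:z_i>r\}$, $s=\min z$ and $t=\max z$. Then $\lambda_S=1$, $\lambda_{S'}=0$ and
$$s\mathbf 1+(r-s)\mathbf 1_S\le z\le r\mathbf 1+(t-r)\mathbf 1_{S'}.$$
The value of $P$ at both outer vectors is $r$. ∎

## 3 Motivation from Finite-Precision Arithmetic

The obvious way to make a determinization finite is to round every intermediate value to a multiple of $1/N$. Rounding up and rounding down give sound bounds, but these need not approach each other.

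**Example 2.** Take the fair coin $(x+z)/2$ and two registers, initially $x=0$ and $z=1$. The letter $a$ performs $z\leftarrow(x+z)/2$, and the letter $b$ performs $x\leftarrow z$, $z\leftarrow1$. The word $a^kb$ increases $x$ by $2^{-k}(1-x)$. With upward rounding it increases $x$ by at least $1/N$, as long as $x<1$. After $(a^kb)^N$ the rounded value is $1$, while the true value is at most $N2^{-k}$.

The example uses only that $z$ can be moved part of the way towards $x$, again and again, without drift. A small interval would be enough for this. The computation could also be spread over several levels that depend on one another. We show that this is the only way in which rounding can fail.

## 4 Setting Up the Dichotomy

**Definition 3.** A *mean* of dimension $m\ge1$ for $\Sigma$ consists of a rational $\delta>0$, a rational vector $v\in[0,1-\delta]^m$, weights $\lambda\in(0,1)^m$ and an $m$-tuple $H(x,z)$ of polynomials in $2m$ variables, such that
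$$H(v+s\mathbf 1,\ v+t\mathbf 1)=v+s\mathbf 1+(t-s)\lambda\qquad(0\le s\le t\le\delta).$$

If $H$ is a mean for $\Sigma$, then $\mathbf 1-H(\mathbf 1-z,\mathbf 1-x)$ is a mean for the dual signature.

**Definition 4.** For a term $t$ and an input $p$, let $t^\uparrow_N(p)$ be the value obtained by rounding all inputs and all intermediate results up to multiples of $1/N$. Define $t^\downarrow_N(p)$ by rounding down. We call $\Sigma$ *stable* if for every $\varepsilon>0$ there is $N$ with $t^\uparrow_N(p)-t^\downarrow_N(p)\le\varepsilon$ for all $t$ and $p$.

Our witnesses live on the predicate side of the adjunction in [7].

**Definition 5.** A *witness* for a $\Sigma$-automaton is a finite set $\mathcal B$ of rational boxes $[l,u]\subseteq[0,1]^X$ such that some box contains $o$ and, for every $[l,u]\in\mathcal B$ and $a\in A$, some box contains $[c_a(l),c_a(u)]$. For $s,t\in TX$ put
$$d_{\mathcal B}(s,t)=\max_{[l,u]\in\mathcal B}\big(t(u)\ominus s(l)\big).$$

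Every vector $\mathrm{tr}(w)$ lies in a box, so $d\le d_{\mathcal B}$. In the terminology of [7], $d_{\mathcal B}$ is a finitely presented post-fixpoint in the quantale order.

**Theorem 6 (Dichotomy).** *For every signature $\Sigma$ the following are equivalent.*

1. *$\Sigma$ has no mean.*
2. *$\Sigma$ is stable.*
3. *For every $\Sigma$-automaton and $\varepsilon>0$ there is a witness with $d_{\mathcal B}\le d+\varepsilon$ on $X\times X$.*
4. *For every state $x$ of a $\Sigma$-automaton and every $\varepsilon>0$, some finite deterministic automaton with outputs computes $\mathrm{tr}_x$ within $\varepsilon$ on all words.*
5. *The distances of $\Sigma$-automata are computable to any given precision.*

*If these conditions hold, distances can be approximated to any fixed precision in polynomial space. Otherwise there is $\varepsilon_0>0$, depending only on $\Sigma$, such that no algorithm distinguishes $d(x,y)=0$ from $d(x,y)>\varepsilon_0$.*

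When $\max\in\Sigma$, approximation with error below $1/2$ is PSPACE-hard, since it decides inclusion of nondeterministic automata.

Section 5 proves $1\Rightarrow2\Rightarrow3\Rightarrow4$, $2\Rightarrow5$ and the space bound. Section 6 proves $4\Rightarrow1$ and the last assertion, which gives $5\Rightarrow1$.

## 5 Stability of Rounding

### 5.1 Propagation of Maximal Errors

Choose $N_0$ such that the constant terms of all shift pieces lie in $\frac1{N_0}\mathbb Z$. In this section $N$ ranges over the multiples of $N_0$. The *interval* of a term $t$ at $N$ and $p$ is $[t(p),t^\uparrow_N(p)]$. Let $\gamma_N$ be the supremum of the lengths of these intervals, and assume
$$G:=\limsup_{N\to\infty}\gamma_N>0.$$
Our aim is to construct a mean.

Call $u$ *critical* if $[u,u+G]$ is a limit of intervals of terms along a sequence with $N\to\infty$. The set of critical points is nonempty, and it is closed by a diagonal argument. Hence the union $W\subseteq[0,1]$ of the corresponding intervals $[u,u+G]$ is compact.

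**Definition 7.** A *patch* on a nonempty open interval $I$ consists of a polynomial $q(y_1,\dots,y_k)$, in which real constants are allowed, offsets $e\in\mathbb R^k$, a set $S\subseteq\{1,\dots,k\}$ and a weight $\lambda\in(0,1)$, such that each point of $I$ has a neighbourhood in which
$$q\big(e+s\mathbf 1+(t-s)\mathbf 1_S\big)=s+\lambda(t-s)\qquad\text{for all }s\le t.$$
The intervals $I+e_i$ are its *sources*. The patch is *internal* if $I$ and all its sources lie in $W$.

**Lemma 8.** *Let $u$ be critical. For $0\le s<G$ there is an internal patch on some interval $(u+s,u+s+\tau)$. For $0<s\le G$ there is one on some interval $(u+s-\tau,u+s)$.*

*Proof.* Fix $s$ and one of the two sides. Call a critical point *bad* if it has no such patch. Suppose $u_0$ is bad, and let $U$ be the finite set of bad points in $u_0+\frac1{N_0}\mathbb Z$.

*A minimal term.* Take a sequence $N\to\infty$, numbers $\eta_N\to0$, and terms $t$ and inputs whose intervals contain $[u_0+\eta_N,u_0+G-\eta_N]$. Replace each $t$ by a smallest subterm whose interval contains $[u+\eta_N,u+G-\eta_N]$ for some $u\in U$. For large $N$ this is not a leaf, since leaves have intervals shorter than $1/N$.

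Passing to a subsequence, we may assume that $u$ is fixed, that $t=f(t_1,\dots,t_k)$ with $f$ fixed, and that the intervals $[x^N_i,y^N_i]$ of the $t_i$ converge to $[x_i,y_i]$. No limit interval is longer than $G$. Thus $f(x)=u$, $f(y)=u+G$ and $y_i-x_i\le G$. The set $L=\{i:y_i-x_i=G\}$ is nonempty by non-expansiveness, and $x_i$ is critical for $i\in L$.

*The local form of $f$.* By (1), for $0\le\sigma\le G$,
$$y-(G-\sigma)\mathbf 1\le z\le x+\sigma\mathbf 1\quad\Longrightarrow\quad f(z)=u+\sigma.\tag{2}$$
Let $I\subseteq(u,u+G)$ be a short open interval adjacent to $u+s$ on the chosen side. For $i\notin L$ we can choose constants $c_i$ with
$$y_i-(G-\sigma)<c_i<x_i+\sigma\qquad\text{whenever }u+\sigma\in I.\tag{3}$$
For $i\in L$ put $b_i=u-x_i$. Define $P(z)=f(z-b,c)$ for $z\in\mathbb R^L$, with $c$ in the positions outside $L$. By (2), $P(r\mathbf 1)=r$ for $r\in I$.

For each $S\subseteq L$, the function $(r,r')\mapsto P(r\mathbf 1+r'\mathbf 1_S)$ is piecewise linear. Only finitely many points of the axis $r'=0$ lie on break lines other than the axis. After shrinking $I$, this function therefore equals $r+\lambda_Sr'$ for $r'\ge0$ in a neighbourhood of $I\times\{0\}$, where $\lambda_S\in[0,1]$.

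If some $\lambda_S$ lies in $(0,1)$, then $f(-,c)$ with offsets $-b$ is an internal patch on $I$, although $u$ is bad. Hence Lemma 1 applies. Near each $r\mathbf 1$ with $r\in I$, the function $P$ is the lattice polynomial
$$\Lambda(z)=\max_{S\in\mathcal S}\min_{i\in S}z_i .$$

*The relevant arguments are bad.* Let $i\in S\in\mathcal S$. By minimality of $S$,
$$\Lambda(z)=z_i\quad\text{if }z_j\ge z_i\text{ for }j\in S\text{ and }z_j\le z_i\text{ for }j\notin S.\tag{4}$$
So $f(-,c)$ adds $b_i$ to its $i$-th argument on a nonempty open set. Some piece of $f$ agrees with it on an open subset. That piece has $a_i=1$ and is therefore a shift, which gives $b_i\in\frac1{N_0}\mathbb Z$.

Suppose that $x_i$ is not bad. After shrinking $I$, there is an internal patch on $I-b_i$. Substitute its polynomial for the $i$-th argument of $f(-,c)$, and subtract $b_i$ from its offsets. For the other $j\in L$ use fresh variables with offsets $-b_j$, and add those with $j\in S$ to the set of the patch. By (4) this is an internal patch on $I$, a contradiction. Thus $x_i\in U$.

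*A smaller term.* Fix $\sigma$ with $u+\sigma\in I$. For large $N$, (1), (3) and the local form of $P$ give
$$f(y^N)\le f\big(y^N-(G-\sigma)\mathbf 1\big)+G-\sigma\le\Lambda(y^N_L+b),$$
$$f(x^N)\ge f(x^N+\sigma\mathbf 1)-\sigma\ge\Lambda(x^N_L+b).$$
The number $\Lambda(y^N_L+b)$ is a multiple of $1/N$, so it also bounds $f(y^N)$ after rounding up.

Choose $S\in\mathcal S$ attaining the maximum in $\Lambda(y^N_L+b)$, and then $i\in S$ minimizing $x^N_i+b_i$. The interval of $t$ is contained in $[x^N_i+b_i,\,y^N_i+b_i]$. So the interval of $t_i$ contains $[x_i+\eta_N,x_i+G-\eta_N]$. Since $x_i\in U$, this contradicts the minimality of $t$. ∎

### 5.2 From Patches to a Mean

**Proposition 9.** *A signature without a mean is stable.*

*Proof.* By duality it suffices to show $\gamma_N\to0$. Assume $G>0$.

Suppose points $r_n\in[u_n,u_n+G]$, with $u_n$ critical, decrease strictly to $r$. We may assume that $u_n$ converges to a critical point $u$. Either $r\in[u,u+G)$, or $r=u+G$ and then $r\in[u_n,u_n+G)$ for large $n$. So Lemma 8 gives a patch immediately to the right of $r$. The same holds on the left. By compactness, finitely many internal patches cover all but finitely many points of $W$. As $W$ has no isolated points, they satisfy:

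$(*)$ Every source is contained in the union of the closures of the patch intervals.

Their weights are rational, being slopes of composites of rational pieces. Keep the terms, sets and weights, and regard the endpoints, offsets and constants as unknowns. The patch conditions, property $(*)$, and the requirement that intervals and constants lie in $[0,1]$ form a first-order formula over $(\mathbb R,+,<,1)$. By quantifier elimination [8], its solutions form a finite union of sets defined by rational linear equations and inequalities. There is a solution, so there is a rational one. We continue with that solution.

Let $n$ be a common denominator of the endpoints and offsets. Let $V$ be the finite nonempty set of odd multiples of $1/(2n)$ that lie in a patch interval. For each $r\in V$ choose a patch $(q,e,S,\lambda)$ whose interval contains $r$. Each $r+e_i$ is an odd multiple of $1/(2n)$, hence not an endpoint, so it belongs to $V$ by $(*)$.

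Define $H_r(x,z)$ from $q$ by replacing its $i$-th variable with $z_{r+e_i}$ if $i\in S$, and with $x_{r+e_i}$ otherwise. With $v_r=r$ and $\delta$ small enough, $(H_r)_{r\in V}$ is a mean. ∎

### 5.3 Witnesses and Algorithms

**Proposition 10.** *In Theorem 6, condition 2 implies 3, 5 and the space bound, and condition 3 implies 4.*

*Proof.* Run the automaton with downward and with upward rounding. Every word yields a box with corners on the grid, and these finitely many boxes form a witness $\mathcal B$. If $N$ is chosen for $\varepsilon$ as in Definition 4, all sides have length at most $\varepsilon$. Then $d\le d_{\mathcal B}\le d+2\varepsilon$ on $X\times X$.

An algorithm can try $N=1,2,\dots$ until all sides are that short. For fixed $\varepsilon$, the number $N$ is a constant and a box takes $O(|X|)$ bits. Reachability among boxes, and hence $d_{\mathcal B}(x,y)$, can then be computed in polynomial space.

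Now assume 3. Take two disjoint copies of an automaton, and let $x'$ be the copy of $x$. Since $d(x,x')=0$, there is a witness whose boxes all satisfy $u_{x'}\le l_x+\varepsilon$. Choosing successor boxes turns it into a deterministic automaton, to which we give the output $l_x$. The box reached by $w$ satisfies
$$l_x\le\mathrm{tr}_x(w)=\mathrm{tr}_{x'}(w)\le u_{x'}\le l_x+\varepsilon.\qquad∎$$

## 6 Undecidability from a Mean

### 6.1 Normal Form

Fix a mean of minimal dimension $m$. There is a finite hyperplane arrangement on whose chambers $H$ is affine. Move $v$ in the direction $\mathbf 1$, within the range of the mean, to a rational point such that every hyperplane through $(v,v)$ is parallel to $(\mathbf 1,\mathbf 1)$. Near this point, $H$ commutes with scaling about the point and with translation along the diagonal.

Shrink $\delta$, and let $x\in[0,1]^m$ stand for $v+\delta x$. In these coordinates $H(0,\mathbf 1)=\lambda$, and $H$ is *covariant*:
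$$H(s\mathbf 1+rx,\ s\mathbf 1+rz)=s\mathbf 1+rH(x,z)\qquad(s,r\ge0,\ s+r\le1).$$
In particular, passing to a *window*, meaning a rational subinterval of $[0,1]$, and rescaling leaves $H$ unchanged.

**Proposition 11.** *If $\Sigma$ has a mean, condition 4 of Theorem 6 fails.*

*Proof.* Take the automaton of Example 2, with vectors $x,z$ and the assignment $z\leftarrow H(x,z)$. The word $a^kb$ replaces $x$ by $U_k(x):=H(x,-)^k(\mathbf 1)$. This is monotone in $x$ and non-increasing in $k$. With $\alpha=\min\lambda$ and $\beta=\max\lambda$, induction gives
$$\big(s+\alpha^k(1-s)\big)\mathbf 1\le U_k(s\mathbf 1)\le\big(s+\beta^k(1-s)\big)\mathbf 1 .$$

Choose $k_0$ with $\beta^{k_0}\le1/4$, and let $k'\ge k+k_0$. Put $x_i=U_k^i(0)$ and $x'_i=U_{k'}^i(0)$. Since $x_i\to\mathbf 1$, there is a first $n$ such that some coordinate of $x_n$ exceeds $1/2$.

We claim that $x'_i\le x_i/2$ for $i\le n$. If this holds for $i<n$, then $x'_i\le\frac14\mathbf 1$ and $U_{k_0}(x'_i)\le\frac12\mathbf 1$. Hence
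$$x'_{i+1}\le H(\tfrac12x_i,-)^k(\tfrac12\mathbf 1)=\tfrac12x_{i+1}.$$
So the words $(a^kb)^n$ and $(a^{k'}b)^n$ produce values that differ by more than $\delta/4$, in the original coordinates, in one of the $m$ registers of $x$.

Given $m$ finite deterministic automata, we can choose $k$ and $k'\ge k+k_0$ so that $a^k$ and $a^{k'}$ act identically in all of them. They cannot approximate all $m$ registers within $\delta/8$. ∎

### 6.2 The Structure of a Minimal Mean

We call the $m$ coordinates *sorts*. A *formula* of sort $j$ is a leaf of sort $j$, or $H_j$ applied to formulas of the appropriate sorts. A leaf is a variable or one of the constants $0,1$. A formula is monotone, non-expansive, piecewise linear, and covariant as a function of all its leaves. Whether its value is positive therefore depends only on which leaves are positive.

**Definition 12.** For distinct sorts, there is an *edge* $i\to j$ if there is a formula $\varphi(y,w)$ of sort $j$, with $y$ of sort $i$ and $w$ of sort $j$, such that the greatest fixpoint of $\varphi(0,-)$ is $0$ and that of $\varphi(1,-)$ is positive. The edge is *direct* if $\varphi$ can be chosen without $w$.

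Fix such a formula for every edge. The assignment $w\leftarrow\varphi(y,w)$ is called a *transfer*.

**Lemma 13.** *There are $\kappa,\rho\in(0,1)$ such that every transfer preserves the inequality $w\ge\kappa y$, and $n$ transfers starting from $w$ give at most $y+\rho^nw$.*

*Proof.* We have $\varphi(0,0)=0$ and $\varphi(0,w)<w$ for $w>0$. Piecewise linearity gives $\varphi(0,w)\le\rho w$ for some $\rho<1$. The upper bound follows because the $n$-fold iterate is non-expansive.

Let $\kappa'>0$ be a fixpoint of $\varphi(1,-)$. Scale all leaves by $r\in[0,1]$, and then raise the scaled constants back to $1$. This gives $\varphi(r,\kappa'r)\ge\kappa'r$. For $\kappa\le\kappa'$, taking $r=\kappa y/\kappa'$ yields $\varphi(y,\kappa y)\ge\kappa y$. ∎

**Lemma 14.** *After passing to a window, one of the following holds.*

- *Case I: the graph of edges is strongly connected.*
- *Case II: every source component is a single sort, and on each such sort $\max$ or $\min$ is computed by a polynomial.*

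*Proof.* Call a formula *idempotent* if it maps $s\mathbf 1$ to $s$ for all $s$. If all constants of $\psi$ are $1$, then $\psi(s\mathbf 1+(1-s)y)=s+(1-s)\psi(y)$. So $\psi$ is idempotent as soon as $\psi(0)=0$. In that case it is positively homogeneous near $0$, and hence covariant on every sufficiently short window in $[0,2/3]$. By Lemma 1, it is there either a lattice polynomial or has some $\lambda_S\in(0,1)$. The dual statement holds, on windows in $[1/3,1]$, for idempotent formulas whose constants are all $0$.

Suppose the graph is not strongly connected, and let $Q$ be a source component. Consider the idempotent formulas whose constants are $1$ and whose variables have sorts in $Q$. If every sort of $Q$ had such a formula with some $\lambda_S\in(0,1)$, these formulas would form a mean of dimension $|Q|<m$. So there is $j\in Q$ for which all of them are lattice polynomials on short windows.

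We show that $j$ has no incoming edge. Let $\varphi(y,w)$ give an edge $i\to j$, so that $i\in Q$. Change its constants $0$ of sorts outside $Q$ to $1$, one at a time. The greatest fixpoint at $y=0$ remains $0$, since otherwise the changed leaf would give an edge into $Q$.

Regarding the remaining constants $0$ as variables makes $\varphi$ idempotent, hence a lattice polynomial on some window $[0,\tau]$. As in Lemma 13, $\varphi(0,\tau)<\tau$ and $\varphi(\tau,\tau)>0$. Therefore $\varphi(y,\tau)=y$ on this window. We can then compute sort $j$ from sort $i$ and delete coordinate $j$ from the mean, contradicting minimality. Thus $Q=\{j\}$.

Let $H_j^1$ and $H_j^0$ be obtained from $H_j$ by setting all arguments of other sorts to $1$ and to $0$, respectively. Since $j$ has no incoming direct edge, $H_j^1(0)=0$, so $H_j^1$ is idempotent. The map $w\mapsto H_j^1(w\mathbf 1)$ has a positive greatest fixpoint. This remains true when its constants are lowered to $0$ one at a time, since $j$ has no incoming edge. By homogeneity, $H_j^0$ is idempotent too.

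As $m>1$ is minimal, both are lattice polynomials on a short window around $1/2$, and $H_j^0\le H_j\le H_j^1$. If both were projections, they would be equal and $H_j$ would be a projection, contrary to $\lambda_j\in(0,1)$. A lattice polynomial that is not a projection yields $\max$ or $\min$ by identifying variables and fixing others to the endpoints of the window. Finally, take a common window for all source components. ∎

### 6.3 Testing Computations

In Case I, choose a source component $R$ of the graph of *direct* edges and one *leader* $j\in R$. In Case II, the leaders are the source sorts, with $R=\{j\}$ for each leader $j$. In both cases fix a spanning forest of edges rooted at the leaders, and put $\kappa_0=\kappa^m$.

Fix a leader $j$. Positivity of $H_j$ depends only on arguments with sorts in $R$, since dependence on another sort would give a direct edge into $R$. For $i\in R$, composing direct edges gives a formula $\varphi_i(y)$ of sort $i$, with $y$ of sort $j$, that vanishes exactly at $y=0$. We take $\varphi_j(y)=y$. Define
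$$h(y)=H_j(0,z),\qquad z_i=\varphi_i(y)\ \text{for } i\in R,\qquad z_i=0\ \text{for } i\notin R.$$
Then $h(1)>0$ and $h(1)y\le h(y)\le\lambda_jy$. For small $y$ we have $h(y)=\theta y$ with $0<\theta<1$.

Let $\theta_-$ and $\theta_+$ be the least and greatest $\theta$ among the leaders. Choose $g$ with $16\,\theta_+^g\le\kappa_0\theta_-$, and put $D=m/(\kappa_0\theta_-^g)$.

We reduce from the halting problem for two-counter machines started with empty counters, which is undecidable [12]. Encode counters $c_1,c_2$ by $n=2^{c_1}3^{c_2}$. A step depends on the control state and on $n\bmod6$, and multiplies $n$ by $p/6$ with $p\in\{2,3,6,12,18\}$.

A *round* is a sequence of positive integers $n_0=1,n_1,\dots,n_\ell$ such that the machine halts after $\ell$ steps when its tests at step $t$ are answered according to $n_t\bmod6$. Let $p_t/6$ be the factor prescribed at step $t$. The round is *correct* if all the numbers
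$$\Delta_t=p_tn_t-6n_{t+1}\qquad(t<\ell)$$
vanish. A correct round exists exactly when the machine halts. We write a round as blocks $a^{n_t}$, each preceded by a marker that names $p_t$ or announces the last block. The rounds form a regular language.

**Lemma 15.** *For each leader there are a lower and an upper procedure. Each reads a round under finite control and applies formulas, in Case II also the available $\max$ or $\min$, to finitely many registers that start at $1$. They return values $y$ and $y'$, respectively. In Case I the lower procedure also returns a vector $w\in[0,1]^m$. They satisfy:*

- *On a correct round, $y'=\theta^gy>0$, and in Case I also $w\ge\kappa_0y\mathbf 1$.*
- *On an incorrect round, $w\le\kappa_0y'\mathbf 1$ in Case I, and $y\le y'$ in Case II. The latter remains true if the constants $0$ in $h$ are replaced by arbitrary values.*

*Proof.* We describe a *plain* and a *checked* run. They depend on a large integer $C$, a *test*, and a formula $\iota$ with $\iota(y)=\mu y$ for small $y$, all chosen below.

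Both runs first apply $h$ a fixed number of times to a register $y$, so that $h$, the $\varphi_i$ and the formula $M$ below are positively homogeneous on all values that occur later. Both apply $h$ to $y$ exactly $18C$ times for each letter $a$.

At the start of every block $t<\ell$, the checked run copies $y$ to two *branches* $y^\pm$. For each letter it applies $h$ to these branches $(18\pm p_t)C$ times in block $t$, and $(18\mp6)C$ times in block $t+1$. At the end of block $t+1$ it replaces $y$ by the result of the test on $y,y^+,y^-$. It then discards these branches and applies $\iota$ to the two younger branches, if any. The plain run has no branches and applies $\iota$ in place of each test.

Write $\nu$ for the current value of the plain run. Let $r_t$ be the ratio $y/\nu$ in the checked run at the start of block $t$, and $r_{\ell+1}$ the final ratio. Then $r_0=r_1=1$, and the test that determines $r_{t+2}$ has the inputs
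$$y=r_{t+1}\nu,\qquad y^\pm=r_t\,\theta^{\pm C\Delta_t}\nu.\tag{5}$$
One of the two runs will be the lower procedure. The other, followed by $g$ applications of $h$, will be the upper procedure.

*Shadows.* In Case I, each register $y$ of the lower procedure carries a *shadow* $w\in[0,1]^m$ with $w_j=y$, which is copied along with it. After each application of $h$, $\iota$ or a test, we perform $n$ transfers along each edge of the forest, from the root outwards. The vector returned is the final shadow of the main register.

None of these applications will increase a register of the lower procedure. Hence $w\ge\kappa_0y\mathbf 1$ throughout, by Lemma 13. Suppose also that $y$ is bounded by a quantity $Y$ that starts at $1$ and is multiplied by at least $\omega:=\min\{h(1),\mu/D\}$ at each update. If $\rho^n\le\omega/m$, then
$$w\le mY\mathbf 1\tag{6}$$
is preserved, since after an update each coordinate exceeds its parent by at most $Y$. We choose such an $n$ once $\mu$ is fixed.

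*Tests that raise.* In Case I, suppose that positivity of $H_j$ is not a conjunction of its arguments. Then there are distinct minimal sets $S,S'$ of arguments that make $H_j$ positive. Put $1$ on $S\cap S'$, the appropriate $\varphi_i(y)$ on $S\setminus S'$, the appropriate $\varphi_i(\tilde y)$ on $S'\setminus S$, and $0$ elsewhere. The result is positive exactly when $y$ or $\tilde y$ is.

Nesting it gives a ternary formula $M$ and numbers $\mu,\mu'\in(0,1]$ such that, for small arguments,
$$M(y,y,y)=\mu y,\qquad M(y,y^+,y^-)\ge\mu'\max\{y,y^+,y^-\}.$$
In Case II with $\max$ available, take $M=\max$. Use $M$ as the test and put $\iota(y)=M(y,y,y)$. The checked run belongs to the upper procedure.

On a correct round all $r_t$ equal $1$. In general, (5) gives $r_{t+2}\ge\mu'r_{t+1}$, and also
$$r_{t+2}\ge\min\{r_t,r_{t+1}\}\ \text{ if }\Delta_t=0,\qquad r_{t+2}\ge\mu'\theta^{-C}r_t\ \text{ if }\Delta_t\ne0.$$
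Choose $C$ with $\mu'^2\theta^{-C}\ge D$. Then all ratios are at least $1$. If $\Delta_t\neq0$, then $r_{t+2}\ge D/\mu'$ and all later ratios are at least $D$. Thus $y'\ge D\theta^g\nu\ge m\nu/\kappa_0$. The lower procedure returns $y=\nu$, and in Case I a shadow $w\le m\nu\mathbf 1$.

*Tests that lower.* In the remaining situations the checked run is the lower procedure. In Case II, use $\min$ as the test and the identity as $\iota$, and choose $C$ with $\theta^C\le1/D$. By (5), a correct round gives $y=\nu$ and an incorrect one gives $y\le\nu/D\le y'$.

In Case I, positivity of $H_j$ is now a conjunction. Choose one argument of this conjunction, say of sort $i\in R$. It is a $z$-argument, because $H_j(0,\mathbf 1)>0$. Let $K(y,w)$ be $H_j$ with $\varphi_i(y)$ in this position and the appropriate coordinate of $w$ in every other position. Write $\varphi_i(y)=\xi y$ for small $y$, where $0<\xi\le1$. Since $K(0,\mathbf 1)=0$, monotonicity and non-expansiveness give
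$$K(y,w)\le\xi y,\qquad K(y,w)=\xi y\ \text{ if }w\ge y\mathbf 1,\qquad K(y,w)\le\lambda_j\xi y+\max w.$$

Choose $e$ with $\theta^e\le\kappa_0$ and $\lambda_j^e\le1/(2D)$. The test applies $h$, then $K(-,w^+)$, then $K(-,w^-)$ to $y$, each $e$ times, where $w^\pm$ are the shadows of the branches. Let $\iota$ be the same formula with $w^\pm=\mathbf 1$, so that $\mu=\theta^e\xi^{2e}$.

The test never returns more than $\mu y$, and it returns exactly $\mu y$ when $y^\pm=y$. So a correct round gives $y=\nu$, and in every round all ratios are at most $1$. If $\Delta_t\ne0$, then by (5) and (6) one of the two shadows is at most $m\theta^C\nu\mathbf 1$. The test then returns at most
$$\frac{\mu\nu}{2D}+em\theta^C\nu\le\frac{\mu\nu}{D}$$
for sufficiently large $C$. From then on $y\le\nu/D$. By (6), the final shadow is at most $(m\nu/D)\mathbf 1=\kappa_0y'\mathbf 1$.

*Other constants in Case II.* Every register holds a value $h^k(1)$. Whatever replaces the constants $0$, this sequence is non-increasing in $k$, so $\max$ and $\min$ act on the exponents in the same way. For the original constants the sequence is strictly decreasing. Hence $y\le y'$ expresses an inequality of exponents, which remains valid. ∎

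### 6.4 The Reduction

**Proposition 16.** *If $\Sigma$ has a mean, there is $\varepsilon_0>0$ with the following property. From a two-counter machine one can compute a $\Sigma$-automaton and two states whose distance exceeds $\varepsilon_0$ if the machine halts and is $0$ otherwise.*

*Proof.* We use two teams of registers, with *bases* $x,x'\in[0,1]^m$ that start at $0$. In all formulas used by a team, each constant $0$ is replaced by the coordinate of its base of the same sort.

The input is a sequence of *epochs*. Each consists of a round, a free phase and a final letter.

- During the round, the first team runs the lower procedures and the second team runs the upper ones.
- In the free phase, each team holds a vector whose leader coordinates are the returned values and whose other coordinates start at $1$. Each letter orders a transfer along a forest edge or, in Case II only, an application of $h$ at a leader. Both teams carry it out.
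- The final letter copies this vector to the base and resets the other registers to $1$.

In Case I, the first team ignores the free phase and instead uses the vector $w$ returned by its procedure.

All assignments are monotone. By covariance, an epoch that turns base $0$ into $z$ turns base $s\mathbf 1$ into $s\mathbf 1+(1-s)z$.

*Suppose the machine does not halt.* Then every round is incorrect. In Case II, Lemma 15 and monotonicity show that each epoch preserves $x\le x'$.

In Case I, each epoch preserves $\max x\le\min x'$. To see this, take $s$ with $x\le s\mathbf 1\le x'$. By monotonicity and covariance it suffices to consider two bases equal to $0$. The first team then ends with at most $\kappa_0y'\mathbf 1$ by Lemma 15. The second ends with at least $\kappa_0y'\mathbf 1$ by Lemma 13.

*Suppose the machine halts.* Consider the correct round at base $0$, and let $\eta$ be the least value returned by the lower procedures. In Case II, use the free phase to bring all leader values of the first team into $(\theta_-\eta,\eta]$. In both cases, the leader values of the second team are then at most $\theta_+^g\eta$.

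Now perform many transfers, from the roots outwards, and put $\zeta=\kappa_0\theta_-\eta$. The first team ends with at least $\zeta$ in every coordinate. The second ends with at most $2\theta_+^g\eta\le\zeta/8$.

Repeat this epoch $k=\lceil1/\zeta\rceil$ times. Comparison with constant bases gives
$$\min x\ge1-(1-\zeta)^k>\tfrac12,\qquad\max x'\le k\zeta/8\le\tfrac14 .$$

*Removing the finite control.* We may assume that the control is in its initial state exactly between epochs. Use its transitions as letters, and keep a copy of all registers for each control state. A letter computes the copy of its target state from the copy of its source state, and sets all other copies to $1$. At the start, all copies except that of the initial state are $1$.

Every assignment maps a copy consisting of ones to a copy consisting of ones. Hence, after any word that is not a sequence of complete epochs, the copy of the initial state consists of ones. The required states are the registers $x'_1$ and $x_1$ of that copy, and $\varepsilon_0=\delta/4$, where $\delta$ is the width of the final window in the original coordinates. ∎

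This completes the proof of Theorem 6. It also shows that, in the presence of a mean, the true statements $d(x,y)<\varepsilon_0$ are not recursively enumerable. No sound and effectively checkable system of witnesses can prove them all.

## 7 Case Study: Coins with Costs and Imprecise Coins

Two observations make the criterion easy to apply.

**Proposition 17.** *If $\Sigma$ is stable, so is $\Sigma\cup\{\max,\min\}$.*

*Proof.* Fix a term, an input and $N$. Working from the leaves upwards, replace each $\max$ by the argument with the larger value under upward rounding, and each $\min$ by the argument with the smaller exact value. This yields a $\Sigma$-term whose interval contains the original one. Downward rounding is dual. ∎

**Proposition 18.** *$\Sigma$ has no mean if it has no averaging piece. The same holds if all shift pieces have constant term $b\le0$ and all averaging pieces have $b<0$.*

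*Proof.* Given a mean, choose $j$ with $v_j$ maximal. On some open set of pairs $(s,t)$, every operation in $H_j(v+s\mathbf 1,v+t\mathbf 1)$ uses a fixed piece. Give each node, as its weight, the product of the coefficients on its path from the root.

The $x$-leaves have total weight $1-\lambda_j$ and the $z$-leaves have total weight $\lambda_j$. Hence constants and discounting nodes have weight $0$, and some averaging node has positive weight. This proves the first claim. Comparing constant terms shows that $v_j$ is a convex combination of the $v_i$ plus the weighted sum of the constants $b$. Under the second hypothesis this is less than $v_j$. ∎

The signature consisting of $\max$, $\min$, $x\oplus\frac1{10}$, $x\ominus\frac1{10}$ and $\frac9{20}(x+y)$ has no averaging piece. Its automata combine alternation, rewards, costs and a discounted coin. Their distances are computable and have finite witnesses, although their transition maps need not be contractions.

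Now consider an undiscounted coin with a cost, and one with a reward:
$$f_-(x,y)=\tfrac{x+y}2\ominus\tfrac1{10},\qquad f_+(x,y)=\tfrac{x+y}2\oplus\tfrac1{10}.$$
By Propositions 17 and 18 and duality, each of them is stable, even together with $\max$ and $\min$. However,
$$f_-\big(f_+(x,x),f_+(z,z)\big)=\tfrac{x+z}2\qquad\text{on }[0,\tfrac9{10}].$$
So two effects with computable distances can have a combination whose distances cannot be approximated.

Finally, the lower expectation for a coin with unknown bias in $[\frac13,\frac23]$ is $\frac23\min\{x,y\}+\frac13\max\{x,y\}$. This single operation is a mean, so imprecision does not restore computability. More generally, a covariant operation $f$ yields a mean of dimension one if some $f(\mathbf 1_S)$ lies in $(0,1)$, and is a lattice polynomial otherwise. A signature of covariant operations therefore has computable distances exactly when it consists of lattice polynomials.

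## 8 Conclusion

**Related work.** The setting and the question of witness generation come from D'Angelo et al. [7], who build on Kantorovich liftings [3] and generalized determinization [14]. Their results concern soundness. Our witnesses are different from their finitely supported relations, and we make no completeness claim for those. Our negative result applies to every effectively checkable kind of witness. Read backwards, $\Sigma$-automata are a form of cost register automata [2], and our boxes are interval abstractions in the sense of abstract interpretation [6].

The closest positive results rely on discounting. Boker and Henzinger [4] use rounding to determinize discounted-sum automata approximately. Van Heerdt, Hsu, Ouaknine and Silva [11] compute a discounted distance for the convex powerset monad, and show that equivalence is undecidable there.

The closest negative result is that of Condon and Lipton [5], based on ideas of Freivalds [9]; see Rote [13] for an exposition. From it we take the plan of repeating a counter machine computation and letting rare events compete. A race between two slowly moving copies also appears in Gimbert and Oualhadj [10], and checking counters by opposite deviations is familiar from min-plus automata [1]. To our knowledge, the classification, the extraction of a mean from rounding errors, and the reduction for arbitrary means are new.

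**Future work.** The existence of a mean is semi-decidable, and we do not know whether it is decidable. Our compactness argument gives no bound on the precision $N$ as a function of $\varepsilon$. The proofs use rationality, monotonicity and piecewise linearity, so irrational costs, negation and smooth operations are not covered. It would also be useful to know when witnesses made of boxes can be converted into the finitely supported witnesses of [7].

## References

1. S. Almagor, U. Boker, O. Kupferman. What's decidable about weighted automata? *ATVA*, 2011.
2. R. Alur, L. D'Antoni, J. Deshmukh, M. Raghothaman, Y. Yuan. Regular functions and cost register automata. *LICS*, 2013.
3. P. Baldan, F. Bonchi, H. Kerstan, B. König. Coalgebraic behavioral metrics. *Logical Methods in Computer Science* 14(3), 2018.
4. U. Boker, T. A. Henzinger. Exact and approximate determinization of discounted-sum automata. *Logical Methods in Computer Science* 10(1), 2014.
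5. A. Condon, R. J. Lipton. On the complexity of space bounded interactive proofs. *FOCS*, 1989.
6. P. Cousot, R. Cousot. Abstract interpretation: a unified lattice model for static analysis of programs by construction or approximation of fixpoints. *POPL*, 1977.
7. K. D'Angelo, S. Gurke, J. M. Kirss, B. König, M. Najafi, W. Różowski, P. Wild. Behavioural metrics: compositionality of the Kantorovich lifting and an application to up-to techniques. *CONCUR*, 2024.
8. J. Ferrante, C. Rackoff. A decision procedure for the first order theory of real addition with order. *SIAM Journal on Computing* 4(1), 1975.
9. R. Freivalds. Probabilistic two-way machines. *MFCS*, 1981.
10. H. Gimbert, Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. *ICALP*, 2010.
11. G. van Heerdt, J. Hsu, J. Ouaknine, A. Silva. Convex language semantics for nondeterministic probabilistic automata. *ICTAC*, 2018. arXiv:1805.11550.
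12. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
13. G. Rote. Probabilistic finite automaton emptiness is undecidable. arXiv:2405.03035, 2024.
14. A. Silva, F. Bonchi, M. Bonsangue, J. Rutten. Generalizing determinization from automata to coalgebras. *Logical Methods in Computer Science* 9(1), 2013.
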